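# Oracle-Efficient Smoothed Online Regression at the Cube-Root Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the curvature of a loss helps an online learner that reaches its function class only through an empirical risk minimization oracle. Labels are adversarial, and contexts are $\sigma$-smooth with respect to a measure that the learner can sample. For $N$ functions and the square loss, an inefficient learner has regret $O(\log N)$. Oracle-efficient guarantees have been of order $\sqrt T$, and Block, Dagan, Golowich and Rakhlin asked for fast rates. We give an algorithm with two oracle calls per round and regret $O\big((\log N)^{2/3}(\beta T)^{1/3}+\log N\log T\big)$, where $\beta=1/\sigma-1$. We also prove that these exponents are optimal for learners making polynomially many calls. Thus logarithmic regret is attainable for i.i.d. contexts, while for every fixed $\sigma<1$ the optimal exponent of $T$ is $1/3$.

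The algorithm resembles a technique from dynamic pricing, in which random prices make an exact optimizer respond, on average, like a regularized one. We show that the sensitivity of this average response is bounded by a small multiple of its variance, plus a small error. Averaging two responses then cancels the variance term. The same exponent $1/3$ holds for the logarithmic loss and for realizable classification.

## 1 Introduction

Imagine a forecaster who sees a context each day, predicts a number, and pays the squared error once the outcome is known. She wants to do nearly as well as the best of $N$ models. If she can keep a weight for every model, her regret is $O(\log N)$ however long she plays [Vov90]. But $N$ is usually far too large for this. What she has instead is a training routine, or *ERM oracle*, which fits a model to any weighted data set.

The obvious plan is to retrain every day and follow the fitted model. This has linear regret even for the two constant models $0$ and $1$. Following a randomly chosen model is not enough either, since fair coin flips then force regret of order $\sqrt T$. When contexts are also adversarial, no method can in general obtain sublinear regret from few oracle calls [HK16].

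*Smoothed* online learning avoids this last obstacle by requiring each context to have conditional density at most $1/\sigma$ with respect to a base measure [RST11, HRS21]. Oracle-efficient algorithms then achieve regret of order $\sqrt T$ [BDGR22, HHSY22], but their guarantees gain nothing from curvature. Block, Dagan, Golowich and Rakhlin posed the problem of obtaining fast rates for the square loss in this model [BDGR22, Appendix A]. For the logarithmic loss, Bhatt, Haghtalab and Shetty obtained a rate of $T^{4/5}$ and left open the gap to the logarithmic statistical rate [BHS23].

We resolve the square-loss problem, and we also find the optimal exponent for the logarithmic loss with a weighted oracle. Curvature improves $\sqrt T$ to $T^{1/3}$, and for fixed $\sigma<1$ it cannot improve the exponent further.

### 1.1 Our Contributions

Throughout, $D\ge\max\{1,\ln N\}$ is a known bound on the complexity of the class, and $\beta=1/\sigma-1$. The case $\beta=0$ is that of i.i.d. contexts.

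**Square loss.** Our main upper bound covers every level of smoothness.

**Theorem 1.1 (Upper bound).** *For the square loss and $T\ge2$, there is a learner that makes two oracle calls per round and has expected regret*
$$O\Big(D^{2/3}(\beta T)^{1/3}+D\log T\Big)$$
*against every adaptive $\sigma$-smooth adversary.*

**A matching lower bound.** Let $G=\min\{T/D,\ (\beta T/D)^{1/3}\}$. Regret never exceeds $T$, so Theorem 1.1 gives $O(DG+D\log T)$.

**Theorem 1.2 (Lower bound).** *Fix $\varepsilon\in(0,1)$ and integers $T\ge3$ and $Q\ge1$. Put $C=4\lceil1/\varepsilon\rceil+4$ and $\Lambda=768\lceil\ln(TQ)\rceil$, and suppose that $\Lambda^C\le D\le\min\{T,\beta T\}$. For every randomized learner making at most $Q$ oracle calls, there are a class of at most $e^D$ binary functions, an exact oracle for it, and a $\sigma$-smooth adversary that force expected square-loss regret at least*
$$\frac{D\,G^{1-\varepsilon}}{64\,\Lambda^{C}}.$$
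*The base measure is known, and one function in the class fits every label.*

For example, take $\sigma=1/2$ and $Q=\mathrm{poly}(T)$. Then some classes admit polylogarithmic regret, yet force regret $T^{1/3-\varepsilon}$ on the oracle-based learner.

**Extension to other losses.** Our general result, Theorem 3.4, applies to bounded exp-concave losses with finitely many outcomes.

**Theorem 1.3.** *With two oracle calls per round, one can obtain:*

*(a) expected regret $O\big(D^{2/3}(rT/\sigma)^{1/3}\log(rT)\big)$ for the logarithmic loss with $r$ outcomes;*

*(b) $O\big(D^{2/3}(T/\sigma)^{1/3}\big)$ expected mistakes in realizable binary classification.*

*The lower bound of Theorem 1.2 holds for both problems.*

**Remark.** The proofs give bounds in terms of offset Rademacher averages. In particular, Theorem 1.1 holds for classes of pseudo-dimension $d$ with $D=O(d\log(T/\sigma))$, whatever their cardinality.

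### 1.2 Our Techniques

We borrow the viewpoint of prices and bundles from the dynamic pricing work of Roth, Slivkins, Ullman and Wu [RSUW16]. Their seller faces a buyer who optimizes exactly and whose objective she cannot alter. By randomizing prices, she makes the buyer's *expected* purchase equal to that of a regularized buyer, and she then works with this expected bundle.

An ERM oracle is a buyer of the same kind. The goods are labeled examples, a function's bundle is its vector of losses, and the prices are the weights on the examples. The exact identity used in [RSUW16] needs an independent random price for each option, which here would mean $N$ of them. We randomize only $n$ prices, on examples drawn from the base measure. The following example shows what regularity we need from them.

**Example 1.4.** Let the class consist of the constants $0$ and $1$, and suppose the perturbed oracle returns $1$ with probability $q$. If one more example moves $q$ by $b$, the usual analysis charges $b$ for that round. Now predict the average of two independent answers. Whatever the label, the expected square loss falls by $q(1-q)/2$. The round is therefore free whenever $b\le q(1-q)/2$.

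So we want the sensitivity of the expected bundle to be small relative to its variance, as it is under entropy regularization. Lemma 3.2 proves this for every class, up to an average error of $O(D/n)$. The reason is that an answer carrying $\ln N$ nats cannot be strongly correlated with many independent price changes. The perturbation itself costs $\sqrt{nD}$. Balancing this against $TD/(\sigma n)$ gives the cube root. For nearly i.i.d. contexts we increase $n$ gradually, and the variance also pays for that increase.

For the lower bound, we build a tree of nested random subcubes. The functions that reveal future labels are always outnumbered by decoys at some level of the tree. This forces about $\sqrt d$ mistakes on $d$ points. A smooth adversary must wait about $d/\beta$ rounds to present a chosen point, which again gives the cube root.

### 1.3 Related Work

Four lines of research are relevant. First, the closest upper bounds are those for oracle-efficient smoothed learning with access to the base measure [BDGR22, HHSY22, BHS23]. The bounds of [HHSY22] are $\tilde O(\sqrt{DT/\sigma})$ for real-valued classes and $\tilde O(\sqrt{DT}\,\sigma^{-1/4})$ for binary classification. The quantity $D^{2/3}(T/\sigma)^{1/3}$ is below both whenever they are below $T$. The computational lower bounds in [BDGR22, HHSY22] concern the dependence on $1/\sigma$ and do not exclude logarithmic regret for constant $\sigma$. Logarithmic regret is known for special geometric classes [BS22].

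Second, several papers dispense with access to the base measure [BRS24, VBRS26, CY26], or assume i.i.d. contexts from an unknown distribution [LM09, WSS24, BH26]. Their assumptions on the learner are weaker than ours. The oracle-efficient guarantees among them are of order $\sqrt T$ or larger.

Third, our lower bound follows Hazan and Koren [HK16] in hiding good functions from the oracle stage by stage. The closest recent work is by Wu [Wu26], who studies whether polynomially many ERM calls can exploit realizability in transductive learning, where the context sequence is known in advance. We do not use those results, and we claim no priority for a separation in that model.

Fourth, the algorithm combines familiar ingredients. Perturbed leaders go back to [Han57, KV05], and their interpretation as regularization is developed in [ALST14]. Perturbing with sampled examples is standard [RSS12, BDGR22, HHSY22]. Offset averages come from [RS14, LRS15], and mixing two functions to gain from curvature is classical in aggregation [Aud07]. The argument of Lemma 3.2 is related to conditional mutual information [SZ20]. Our contribution on this side is to use an offset average to bound the *stability* of a perturbed leader after an arbitrary history.

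### 1.4 Map of the Paper

Section 2 fixes the model. Section 3 gives the general algorithm and proves Theorem 1.3. Section 4 completes Theorem 1.1, and Section 5 proves Theorem 1.2. Three routine calculations are in the appendix.

## 2 Model and Preliminaries

Let $\mathcal F$ be a class of $N$ functions from a context space $\mathcal X$ to a convex set of predictions. Let $\mu$ be a probability measure on $\mathcal X$. Round $t$ proceeds as follows.

1. The adversary draws $x_t$ from a distribution with density $\rho_t\le1/\sigma=1+\beta$ with respect to $\mu$, and picks a label $y_t$.
2. The learner sees $x_t$, predicts $\hat y_t$, and then sees $y_t$.

The adversary may use the entire past, and $y_t$ may depend on $x_t$. It does not see the learner's coins for the current round.

For an example $z=(x,y)$, write $\ell_z(f)=\ell(f(x),y)$. Let $L_t=\sum_{s\le t}\ell_{(x_s,y_s)}$. The expected regret is
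$$\mathrm{Reg}=\mathbb E\Big[\sum_{t=1}^T\ell(\hat y_t,y_t)-\min_{f\in\mathcal F}L_T(f)\Big].$$

**Exp-concave losses.** Labels lie in a set $\mathcal Y_0$ of size $r$, and losses lie in $[0,1]$. For some $\alpha\in(0,1]$, the function $e^{-\alpha\ell(\cdot,y)}$ is concave for every label $y$.

**Square loss.** Predictions and labels range over all of $[0,1]$, and $\ell(\hat y,y)=(\hat y-y)^2$. Here we set $\mathcal Y_0=\{0,1\}$, $r=2$ and $\alpha=1/2$.

In both settings, $\nu$ denotes the product of $\mu$ and the uniform distribution on $\mathcal Y_0$.

**Computational model.** The learner knows $T$, $\sigma$ and $D$, and can sample from $\mu$. It accesses $\mathcal F$ only through a weighted ERM oracle. Given examples $z_i$ and real weights $w_i$, the oracle returns a minimizer of $\sum_iw_i\ell_{z_i}(f)$, breaking ties by any deterministic rule.

The lower bound grants the learner more. A query may be any objective $\sum_x\phi_x(f(x))$, the oracle reveals the whole minimizing function, and computation between calls is unlimited.

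### 2.1 Offset Rademacher Averages

Let $\xi_1,\xi_2,\dots$ be independent uniform signs. For $\kappa>0$, define
$$\mathrm{Rad}_n=\sup\ \mathbb E\max_{f}\sum_{i\le k}\xi_i\ell_{z_i}(f),$$
$$\mathrm{Off}_n(\kappa)=\sup\ \mathbb E\max_f\sum_{i\le k}\Big[\xi_i\big(\ell_{z_i}(f)-\theta_i\big)-\kappa\big(\ell_{z_i}(f)-\theta_i\big)^2\Big].$$
The suprema are over $0\le k\le n$, examples $z_i$, and centers $\theta_i\in[0,1]$. The following standard estimate is proved in the appendix.

**Lemma 2.1.** $\mathrm{Off}_n(\kappa)\le D/(2\kappa)$ *and* $\mathrm{Rad}_n\le\sqrt{nD/2}$.

## 3 A General Algorithm for Exp-Concave Losses

A *perturbation of size $n$* is the random function
$$Z_n=\sum_{i=1}^n\xi_i\,\ell_{z_i},\qquad z_1,\dots,z_n\sim\nu\ \text{independently}.$$

> **Algorithm 1: TwoLeaders($n$), round $t$.**
> 1. Draw two fresh, independent perturbations $Z_n$ and $Z_n'$.
> 2. Ask the oracle for minimizers $f$ of $L_{t-1}+Z_n$ and $f'$ of $L_{t-1}+Z'_n$.
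> 3. Predict $\hat y_t=\big(f(x_t)+f'(x_t)\big)/2$.

The analysis has three steps.

1. We bound the change in a potential by the sensitivity of the oracle's expected response.
2. We bound this sensitivity by a small multiple of the variance.
3. We show that averaging two answers gains that multiple back.

### 3.1 A Perturbed Potential

For $L:\mathcal F\to\mathbb R$, let
$$\Psi_n(L)=\mathbb E\min_f\big[L(f)+Z_n(f)\big].$$
The perturbation is symmetric and has mean zero, so
$$\Psi_n(L)\le\min_fL(f),\qquad \Psi_n(0)\ge-\mathrm{Rad}_n.\tag{1}$$

Fix $L$ and $n$, and let $f^\circ$ be the oracle's minimizer of $L+Z_n$. For an example $z$, let $f_z^{\pm}$ be the first minimizer of $L+Z_n\pm\ell_z$ in a fixed order on $\mathcal F$. These are the responses when the price of $z$ rises or falls by one. Define
$$\bar\ell(z)=\mathbb E\,\ell_z(f^\circ),\qquad v(z)=\operatorname{Var}\ell_z(f^\circ),\qquad b(z)=\mathbb E\big[\ell_z(f_z^-)-\ell_z(f_z^+)\big].$$
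Thus $\bar\ell$ is the expected bundle and $b$ measures its sensitivity. All three depend on $L$ and $n$.

**Lemma 3.1.** *For every $z$, we always have $\ell_z(f_z^+)\le\ell_z(f^\circ)\le\ell_z(f_z^-)$. Moreover,*
$$\Psi_n(L+\ell_z)-\Psi_n(L)\ge\bar\ell(z)-b(z),\tag{2}$$
$$\Psi_n(L)-\Psi_{n+1}(L)\le\tfrac12\,\mathbb E_\nu\,b.\tag{3}$$

*Proof.* Put $S=L+Z_n$. We have $S(f^\circ)\le S(f_z^+)$ and $S(f_z^+)+\ell_z(f_z^+)\le S(f^\circ)+\ell_z(f^\circ)$. Hence $\ell_z(f_z^+)\le\ell_z(f^\circ)$. The other comparison is symmetric.

Next,
$$\min(S+\ell_z)\ge\min S+\ell_z(f_z^+),\qquad \min(S-\ell_z)\ge\min S-\ell_z(f_z^-).$$
The first inequality gives (2), because $\mathbb E\,\ell_z(f_z^+)=\mathbb E\,\ell_z(f_z^-)-b(z)\ge\bar\ell(z)-b(z)$. Averaging the two inequalities and taking $z\sim\nu$ gives (3). ∎

### 3.2 Random Prices Bound Sensitivity by Variance

The next lemma is the core of the upper bound. It holds for every $L$, so the adversary's past choices do not matter.

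**Lemma 3.2.** *For every $L$, every $n\ge0$ and every $\kappa\in(0,1/4]$,*
$$\mathbb E_{\nu}\,(b-4\kappa v)_+\ \le\ \frac{4\,\mathrm{Off}_{n+1}(\kappa)}{n+1}\ \le\ \frac{2D}{\kappa(n+1)}.$$

*Proof.* Let $A=\{z:b(z)>4\kappa v(z)\}$, which is a deterministic set. Draw a perturbation of size $n+1$, and let $\hat f$ be the first minimizer of $L+Z_{n+1}$. Put $u_i=\ell_{z_i}(\hat f)-\bar\ell(z_i)$.

Condition on the examples, and bound the value at $\hat f$ by the maximum over $\mathcal F$. Since the $-\xi_i$ are also independent uniform signs,
$$\mathbb E\sum_{i=1}^{n+1}\mathbf 1_A(z_i)\big(-\xi_iu_i-\kappa u_i^2\big)\le\mathrm{Off}_{n+1}(\kappa).\tag{4}$$

We now evaluate one summand. Given $z_i=z$, the other $n$ terms form a perturbation of size $n$. Relative to that perturbation, $\hat f$ is $f_z^+$ if $\xi_i=1$ and $f_z^-$ if $\xi_i=-1$. Write $u^\pm=\ell_z(f_z^\pm)-\bar\ell(z)$ and $u^\circ=\ell_z(f^\circ)-\bar\ell(z)$. Then
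$$\mathbb E\big[-\xi_iu_i-\kappa u_i^2\mid z_i=z\big]=\frac{b(z)}2-\frac\kappa2\,\mathbb E\big[(u^+)^2+(u^-)^2\big].$$

By Lemma 3.1, $-1\le u^+\le u^\circ\le u^-\le1$. Squaring is $2$-Lipschitz on $[-1,1]$, so
$$(u^+)^2+(u^-)^2\le2(u^\circ)^2+2(u^--u^+).$$
The conditional expectation is therefore at least
$$\frac{b(z)}2-\kappa\big(v(z)+b(z)\big)\ge\frac{b(z)-4\kappa v(z)}4.$$
Substituting into (4) proves the first inequality. Lemma 2.1 gives the second. ∎

### 3.3 Averaging Two Leaders

**Lemma 3.3.** *Let $\hat y$ be the average of two independent copies of $f^\circ(x)$. For $z=(x,y)$,*
$$\mathbb E\,\ell(\hat y,y)\le\bar\ell(z)-\alpha v(z)/5.$$

The short proof is in the appendix. We can now state the general guarantee.

**Theorem 3.4.** *In either setting of Section 2, TwoLeaders($n$) satisfies*
$$\mathrm{Reg}\le\mathrm{Rad}_n+\frac{4rT}{\sigma}\cdot\frac{\mathrm{Off}_{n+1}(\alpha/20)}{n+1}.$$
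*For $n=\lfloor D^{1/3}(rT/(\alpha\sigma))^{2/3}\rfloor$, this is at most $41\,D^{2/3}\big(rT/(\alpha\sigma)\big)^{1/3}$.*

*Proof.* Condition on the past at round $t$, and take $L=L_{t-1}$. Define the excess of the expected loss over the potential increment:
$$\Delta(x,y)=\mathbb E\,\ell(\hat y,y)-\big[\Psi_n(L+\ell_{(x,y)})-\Psi_n(L)\big].$$
By (2) and Lemma 3.3, $\Delta\le b-\alpha v/5$.

For every admissible label $y$,
$$\Delta(x,y)\le\max_{y'\in\mathcal Y_0}\Delta(x,y').\tag{5}$$
This needs proof only for the square loss. There the terms $y^2$ cancel, leaving an affine function of $y$ minus an expected minimum of affine functions. So $\Delta(x,\cdot)$ is convex, and (5) follows.

Since $\rho_t\le1/\sigma$, we obtain
$$\mathbb E\,\Delta(x_t,y_t)\le\frac r\sigma\,\mathbb E_\nu\,(b-\alpha v/5)_+.$$
Apply Lemma 3.2 with $\kappa=\alpha/20$ and sum over $t$. The potential increments telescope to $\Psi_n(L_T)-\Psi_n(0)$, which is at most $\min L_T+\mathrm{Rad}_n$ by (1). This proves the first bound.

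By Lemma 2.1, that bound is at most $\sqrt{nD/2}+40rTD/(\alpha\sigma(n+1))$. Substituting $n$ proves the second. ∎

*Proof of Theorem 1.3.* For (a), assume $r,T\ge2$. Given a probability vector $q$, let $\tilde q=(1-1/T)q+\mathbf 1/(rT)$. The loss $\ell(q,y)=-\ln\tilde q_y/\ln(rT)$ lies in $[0,1]$ and is $1$-exp-concave. Run TwoLeaders with this loss and announce $\tilde q$ in place of its prediction $q$. Replacing a comparator's forecasts by their smoothed versions adds at most $-T\ln(1-1/T)\le2$ to its total logarithmic loss. Theorem 3.4 now gives (a).

For (b), run the square-loss algorithm and round its predictions. Each mistake has square loss at least $1/4$, and the best function has loss zero.

Finally, the instance of Theorem 1.2 has a perfect binary comparator. The lower bound transfers because $-\ln q\ge(1-q)^2$, and because the square loss of a binary prediction is its mistake indicator. ∎

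**Remark (unweighted oracles).** The oracle of [BHS23] accepts no negative weights. In that model, with ties broken in a fixed order, use weights $(1+\xi_i)/2$ in $Z_n$ and take $f_z^-=f^\circ$. Inequality (2) and Lemma 3.2 hold with the same proofs. In place of (1) we have $\Psi_n(L)\le\min L+n/2$ and $\Psi_n(0)\ge0$. Balancing $n$ gives logarithmic-loss regret $O(\sqrt{rTD/\sigma}\,\log(rT))$, which still improves on $T^{4/5}$.

## 4 Square Loss with Nearly Independent Contexts

If $\beta>1$, then $1/\sigma\le2\beta$ and Theorem 1.1 follows from Theorem 3.4. In this section the loss is the square loss and $\beta\le1$.

**Overview: grow the perturbation.** Starting with a large perturbation costs $\sqrt{nD}$ at once. We instead start with none and enlarge it over time. By (3), each enlargement costs an average of $b$ under the base measure. Wherever $\rho_t\ge1/2$, the gain from averaging two leaders covers this cost too.

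### 4.1 A Random Perturbation Size

For $k\ge1$, define a distribution and the corresponding potential by
$$\pi_k(n)=\frac{2(n+1)}{k(k+1)}\quad(0\le n<k),\qquad \overline\Psi_k=\sum_n\pi_k(n)\Psi_n.$$
Note that $\mathbb E_{n\sim\pi_k}[1/(n+1)]=2/(k+1)$.

Fix a cap $m\in\{1,\dots,T\}$ and let $m_t=\min\{t,m\}$. In round $t$, the learner draws $n\sim\pi_{m_t}$ and plays one round of TwoLeaders($n$). The random size lets us express the cost of growth using the same values of $n$ that are used for prediction.

**Lemma 4.1.** *For $k\ge2$ and every $L$,*
$$\overline\Psi_{k-1}(L)-\overline\Psi_k(L)\le\mathbb E_{n\sim\pi_k}\,\mathbb E_\nu\,b.$$

This follows from (3) by summation by parts; see the appendix.

### 4.2 Wrap-up: Proof of Theorem 1.1

Telescope the potentials $\overline\Psi_{m_t}$, using $\overline\Psi_1(0)=0$, inequality (1) and Lemma 4.1. This gives
$$\mathrm{Reg}\le\sum_{t=1}^T\mathbb E\Big[\Delta(x_t,y_t)+\mathbf 1\{t\le m\}\,\mathbb E_\nu b\Big],\tag{6}$$
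where the $t$-th term is evaluated at $L=L_{t-1}$ and $n\sim\pi_{m_t}$.

Fix the past and $n$. Put $V(x)=\operatorname{Var}f^\circ(x)$ and $e=(b-v/24)_+$. The square loss is $2$-Lipschitz, so $v(x,y)\le4V(x)$. Therefore
$$b(x,y)\le e(x,y)+V(x)/6.\tag{7}$$
The average of two leaders has expected square loss exactly $\bar\ell(x,y)-V(x)/2$. Combining this with (2), (5) and (7) gives
$$\Delta(x,y)\le e(x,0)+e(x,1)-V(x)/3.$$

Let $A=\{x:\rho_t(x)<1/2\}$. Since $\mathbb E_\mu(1-\rho_t)_+=\mathbb E_\mu(\rho_t-1)_+\le\beta$, we have $\mu(A)\le2\beta$. Using $\rho_t\le2$ in the first line below and (7) in the second,
$$\mathbb E\,\Delta(x_t,y_t)\le4\,\mathbb E_\nu e-\tfrac16\,\mathbb E_\mu[\mathbf 1_{A^c}V],$$
$$\mathbb E_\nu b\le\mathbb E_\nu e+\tfrac16\,\mathbb E_\mu[\mathbf 1_{A^c}V]+\mathbb E_\nu[\mathbf 1_Ab].$$
So the $t$-th term of (6) is at most $5\,\mathbb E_\nu e+\mathbf 1\{t\le m\}\,\mathbb E_\nu[\mathbf 1_Ab]$.

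For the first part, apply Lemma 3.2 with $\kappa=1/96$ and average over $n$. The result is at most
$$\frac{40\,\mathrm{Off}_{m_t}(1/96)}{m_t+1}=O\Big(\frac{D}{m_t}\Big).\tag{8}$$

The second part vanishes if $\beta=0$. Otherwise, since $v\le1/4$, we have $b\le(b-4\kappa v)_++\kappa$ for every $\kappa>0$. Choose $\kappa=\min\{1/4,\sqrt{D/(\beta t)}\}$. For $t\le m$, Lemma 3.2 gives
$$\mathbb E_n\,\mathbb E_\nu[\mathbf 1_Ab]\le2\beta\kappa+\frac{4D}{\kappa(t+1)}\le6\sqrt{\frac{\beta D}t}+\frac{16D}{t+1}.$$

Summing over $t$ yields
$$\mathrm{Reg}=O\Big(D\log T+\frac{DT}m+\sqrt{\beta Dm}\Big).$$
Take $m=\min\{T,\lceil(DT^2/\beta)^{1/3}\rceil\}$, with $m=T$ when $\beta=0$. This proves Theorem 1.1. ∎

**Remark (general classes).** For i.i.d. contexts, (8) gives the bound $\mathrm{Reg}\le40\sum_{t\le T}\mathrm{Off}_t(1/96)/t$, which does not mention $N$. More generally, $N$ enters only through Lemma 2.1. Suppose $\mathcal F$ has pseudo-dimension $d$. Rounding its values to multiples of $1/n$ leaves at most $(n^2+1)^d$ patterns on $n$ points, by the Sauer–Shelah lemma. For $\kappa\le1/4$, rounding changes each of the two averages by at most $3$. Our square-loss bounds therefore hold with $D=O(d\log(T/\sigma))$.

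## 5 Lower Bound: Proof of Theorem 1.2

**Setting and notation.** We write binary functions as sign vectors, identifying the labels $0,1$ with $-1,+1$. Losses are still measured on the scale $[0,1]$. Every oracle query then asks for a maximizer of a linear function $\langle w,f\rangle$.

Fix integers $B\ge3$ and $h,k\ge1$, and set
$$p=(768Bh)^{-2},\qquad d=p^{-h},\qquad M=B^h,\qquad W=(10kdQ)^8,\qquad N_0=W^{2Bh}.$$
We first build a random class on $d$ points. The final instance is a product of $k$ independent copies.

### 5.1 A Tree of Random Subcubes

**Stages.** A *stage* is a word $j\in[B]^h$. The $M$ stages are ordered lexicographically, and $j[l]$ denotes the prefix of $j$ of length $l$.

Let $U_\emptyset=[d]$. For each word $a$ of length less than $h$ and each $g\in[B]$, form $U_{ag}$ by keeping each element of $U_a$ independently with probability $p$.

Process the stages in order. Let $K_j$ be the set of test points of the stages before $j$. The *test point* $c_j$ is the least element of $U_j\setminus K_j$, if there is one.

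A given coordinate lies in $U_j$, and in the set of no other stage, with probability at least $p^h(1-p)^{Bh}\ge0.9/d$. Coordinates are independent, so
$$\Pr[c_j\text{ exists}]\ge1-e^{-0.9}>1/2.\tag{9}$$

**Functions.** Build a tree of depth $h$ whose nodes are labeled by words. The root has the empty label. A node with label $a$ has $W^{B-g+1}$ children with label $ag$, for each $g\in[B]$. Leaves are thus labeled by stages, and the tree has fewer than $N_0$ nodes.

Give each node $u$ an independent uniform string $z_u\in\{\pm1\}^d$. Also draw an independent uniform target $f^\star\in\{\pm1\}^d$.

Consider a leaf with stage $j$, reached from the root through nodes $u_1,\dots,u_h$. It defines the function
$$f(i)=\begin{cases}f^\star(i)&\text{if }i\in K_j,\\ z_{u_l}(i)&\text{otherwise, where }l\in[h]\text{ is largest with }i\in U_{j[l-1]}.\end{cases}$$
The class consists of the leaves and $f^\star$, so it has at most $N_0$ members. The oracle breaks ties in a fixed order that puts earlier stages first and $f^\star$ last.

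**Visible information.** Let $\mathcal G_j$ be the $\sigma$-field generated by:

- the sets $U_a$, for all prefixes $a$ of stages up to and including $j$;
- the strings of all nodes with these labels;
- the restriction of $f^\star$ to $K_j$.

These $\sigma$-fields increase with $j$. At stage $j$, call a leaf *visible* if its stage is at most $j$. Call the remaining leaves and $f^\star$ *hidden*. The visible leaves and $c_j$ are $\mathcal G_j$-measurable. Given $\mathcal G_j$, the label $f^\star(c_j)$ is a uniform sign.

**Subcubes.** Fix $j$ and $l\in[h]$. Put $J=U_{j[l-1]}\setminus K_j$ and $n_l=W^{B-j_l+1}$. Let $u$ be a node labeled $j[l-1]$.

All leaves below $u$ with stage $j'\ge j$ agree outside $J$. To see this, note that they equal $f^\star$ on $K_j$, and that $K_{j'}\setminus K_j\subseteq J$. Their other coordinates outside $J$ are set by $u$ and its ancestors.

These leaves therefore lie in a $\mathcal G_j$-measurable subcube with free coordinates $J$. Let $\lambda_u$ be the uniform distribution on this subcube.

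### 5.2 Hidden Functions Rarely Win a Query

We first show that a halfspace which avoids the visible leaves must be small. This is the usual $\varepsilon$-net argument [HW87].

**Lemma 5.1.** *For each stage $j$, the following $\mathcal G_j$-measurable event $\mathcal E_j$ has probability at least $1-he^{-W^{1/4}/2}$. For every $l\in[h]$ and every open halfspace $H$ containing no visible leaf,*
$$n_l\sum_{u\text{ labeled }j[l-1]}\lambda_u(H)\le W^{1/4}.\tag{10}$$

*Proof.* Fix $l$. Each node $u$ labeled $j[l-1]$ has $n_l$ children labeled $j[l]$. Below each such child, choose in advance one leaf of stage $j$.

Condition on all the sets $U_a$, on $f^\star$, and on the strings at depths less than $l$. The chosen leaves are then independent, and those below $u$ have law $\lambda_u$. If a fixed $H$ violates (10), it misses all of them with probability at most $e^{-W^{1/4}}$.

Halfspaces have VC dimension $d+1$, so they cut out at most $(2^d+1)^{d+1}\le e^{2d^2}$ subsets of the cube. Since $W^{1/4}\ge4d^2$, a union bound over $H$ and $l$ finishes the proof. ∎

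Next we show that an entire hidden subtree is not much more likely to meet a halfspace than a single uniform point. Its leaves are numerous, but they differ only on a sparse random set of coordinates.

**Lemma 5.2.** *Condition on $\mathcal G_j$, and fix $H=\{f:\langle w,f\rangle>\tau\}$. Let $u$ be labeled $j[l-1]$, and let $u'$ be a child of $u$ with label $a=j[l-1]g$, where $g>j_l$. Then*
$$\Pr[\text{some leaf in the subtree of }u'\text{ lies in }H]\le W^{1/4}\lambda_u(H)+2N_0^{-2}.$$

*Proof.* Let $S=U_a\cap J$. We use three facts.

1. The set $S$ contains each element of $J$ independently with probability $p$. This holds because $a$ is not a prefix of any stage up to $j$.
2. All leaves in the subtree agree outside $S$. On $J\setminus S$ they use $z_{u'}$ or $f^\star$. They make the same choice, because the test points of stages extending $a$ lie in $U_a$.
3. If we further condition on all the sets $U_{a'}$, each of these leaves has law $\lambda_u$. Each of its coordinates in $J$ is a separate unrevealed sign.

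By symmetry, assume $w_i\ge0$ for $i\in J$. Put $A=48\ln N_0$, and define biases $\gamma_i\in[0,1]$ for $i\in J$ in one of two ways.

- *Sparse case.* If at most $A/p$ of these weights are positive, let $\gamma_i=\mathbf 1\{w_i>0\}$.
- *Dense case.* Otherwise let $\gamma_i=\min\{1,\eta w_i\}$, where $\eta>0$ is chosen by continuity so that $p\sum_i\gamma_i^2=A$.

In both cases $p\sum_i\gamma_i^2\le A$. Draw independent auxiliary signs $\zeta_i$ with means $\gamma_i$. Let $\tilde f$ equal $\zeta$ on $S$, and the common value of the leaves outside $S$.

*Step 1: $\tilde f$ almost always scores at least as high as every leaf in the subtree.* In the sparse case this is certain. In the dense case, every leaf $f$ in the subtree satisfies
$$\eta\langle w,\tilde f-f\rangle=\sum_{i\in S}\eta w_i(\zeta_i-f(i))\ge\sum_{i\in S}\gamma_i(\zeta_i-f(i)),$$
because $\zeta_i=1\ge f(i)$ whenever $\eta w_i>\gamma_i$.

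Let $E=\sum_{i\in S}\gamma_i^2$. By fact 1, this is a sum of independent $[0,1]$-valued variables with mean $A$. The Chernoff bound gives $\Pr[E<A/2]\le e^{-A/8}$.

Now condition on all the sets. By fact 3 and Hoeffding's inequality, each of the events
$$\sum_{i\in S}\gamma_i\zeta_i<E/2,\qquad\sum_{i\in S}\gamma_if(i)>E/2$$
has probability at most $e^{-E/8}$. A union bound over the leaves shows that Step 1 fails with probability at most
$$e^{-A/8}+N_0e^{-A/16}=N_0^{-6}+N_0^{-2}.$$

*Step 2: the law of $\tilde f$ has moderate density.* By facts 1 and 3, the coordinates of $\tilde f$ in $J$ are independent with means $p\gamma_i$. Its density with respect to $\lambda_u$ is therefore
$$\prod_{i\in J}\big(1+p\gamma_if(i)\big)\le e^{X(f)},\qquad\text{where } X(f)=p\sum_{i\in J}\gamma_if(i).$$
We have $\mathbb E X(\tilde f)=p^2\sum_i\gamma_i^2\le pA\le A\sqrt p$. Hoeffding's inequality gives
$$\Pr\big[X(\tilde f)>2A\sqrt p\big]\le e^{-A/2}=N_0^{-24}.$$
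Our parameters satisfy $2A\sqrt p=\frac14\ln W$. Hence $\Pr[\tilde f\in H]\le W^{1/4}\lambda_u(H)+N_0^{-24}$.

If a leaf of the subtree lies in $H$, then either $\tilde f\in H$ or Step 1 failed. Adding the two bounds proves the lemma. ∎

**Corollary 5.3.** *Condition on $\mathcal G_j$, suppose that $\mathcal E_j$ holds, and fix a query $w$. The probability that some hidden function scores strictly higher than every visible leaf is at most $5hW^{-1/2}$.*

*Proof.* Let $\tau$ be the best visible score, and let $H=\{f:\langle w,f\rangle>\tau\}$. Then $H$ satisfies (10).

Every hidden leaf lies in a subtree of the kind in Lemma 5.2, where $l$ is the first position at which its stage differs from $j$. Each node $u$ has at most $2n_l/W$ children $u'$ of that kind, and there are at most $N_0$ such children in all. Summing Lemma 5.2 and using (10) bounds the probability for hidden leaves by $2hW^{-1/2}+2/N_0$.

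The target has conditional law $\lambda_{\mathrm{root}}$. By (10) with $l=1$, it lies in $H$ with probability at most $W^{1/4}/n_1\le W^{-3/4}$. The total is at most $5hW^{-1/2}$. ∎

### 5.3 A Smooth Adversary

**Lemma 5.4.** *Suppose that $2kM\le T$ and $2kMd\le\beta T$. For every learner making at most $Q$ calls, some realizable $\sigma$-smooth instance with at most $N_0^k$ functions forces expected square loss at least $kM/32$.*

*Proof.* Take $k$ independent copies of the construction on disjoint domains, and let $\mathcal F$ be their product. Add a context $\bot$ on which every function predicts $0$. Oracle queries split across the copies, and ties are broken separately in each. Let $\mu$ put mass $\sigma$ on $\bot$ and mass $(1-\sigma)/(kd)$ on every other point.

Each copy starts at its first stage. In each round, with probability $\theta=\min\{1,\beta/d\}$, the adversary selects a uniformly random copy. If that copy is unfinished and its current stage has a test point, the adversary presents this point with its target label. In all other cases it presents $\bot$ with label $0$. At the end of the round, the selected copy advances one stage.

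Any point other than $\bot$ appears with conditional probability at most $\beta/(kd)$, which is its $\mu$-mass divided by $\sigma$. Also $\mu(\bot)/\sigma=1$. So the adversary is $\sigma$-smooth. The tuple of targets has loss zero.

*A simulated game.* Modify the oracle so that, in each unfinished copy, it optimizes over the currently visible leaves only. We may assume the learner still makes at most $Q$ calls, by cutting it off if necessary.

Fix one copy. Condition on the learner's coins, the schedule of selections, and all the other copies. During stage $j$, everything the learner sees before that stage's label is $\mathcal G_j$-measurable. Its expected square loss on $c_j$, if this point is presented, is therefore at least $1/4$.

The number of times the copy is selected is binomial with mean $T\theta/k\ge2M$. So all $M$ stages finish with probability at least $1-e^{-M/4}\ge1/2$, independently of the construction. With (9), the expected loss on test points in the simulated game is at least $kM/16$.

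*Comparison with the real game.* The two games coincide until, in some unfinished copy, a hidden function strictly wins a query. Under the conditioning above, the event that the $q$-th simulated query occurs during stage $j$ is $\mathcal G_j$-measurable. On that event, so is the query itself. By Lemma 5.1 and Corollary 5.3, the games differ with probability at most
$$kMh\,e^{-W^{1/4}/2}+5kQh\,W^{-1/2}\le1/32.$$
Here we used $M,h\le d$ and $W=(10kdQ)^8$.

The loss on test points never exceeds $kM$. The real expected loss is thus at least $kM/16-kM/32=kM/32$. Some fixed realization of the construction attains this average. ∎

**Completing the proof.** Let $s=\lceil1/\varepsilon\rceil$ and $B=\Lambda^s$, so that $(\Lambda B)^4=\Lambda^C$. The hypotheses give $1\le G\le T$. Let $h$ be the least positive integer with $(\Lambda B)^h\ge G$, and let $k=\lfloor D/\Lambda^C\rfloor\ge D/(2\Lambda^C)$.

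Since $h\le\lceil\ln T\rceil$, we have $768h\le\Lambda$. It follows that
$$G^{1-\varepsilon}\le(\Lambda B)^{hs/(s+1)}=M\le\Lambda BG,\qquad d\le(\Lambda B)^{2h}\le(\Lambda BG)^2.$$
Hence $2kM\le DG\le T$ and $2kMd\le DG^3\le\beta T$, as Lemma 5.4 requires.

Also $10kd\le DG^2\le T^2$. Therefore
$$\ln|\mathcal F|\le16kBh\ln(10kdQ)\le32kBh\ln(TQ)\le kB\Lambda^2\le D.$$
Lemma 5.4 gives regret at least $kM/32\ge DG^{1-\varepsilon}/(64\Lambda^C)$. ∎

## 6 Conclusions and Open Questions

For the square loss, the price of using an ERM oracle is governed by $\beta T$, which measures how far the contexts may depart from the base measure. Regret is logarithmic for i.i.d. contexts. Once $\beta T$ is large compared with $D$, it grows like $D^{2/3}(\beta T)^{1/3}$, and polynomially many calls per round give no better exponent than two. The lower bound concerns black-box access, so particular classes may still allow faster algorithms.

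Two questions remain. First, our bounds match only up to polylogarithmic factors and an arbitrarily small loss in the exponent. Can that loss be removed? Second, our logarithmic bound for i.i.d. contexts uses both the square loss and fresh samples from $\mu$. Does it hold for the logarithmic loss, or when the context distribution is unknown?

## Appendix: Missing Proofs

*Proof of Lemma 2.1.* For real $u$ and a uniform sign $\xi$,
$$\mathbb E\,e^{2\kappa(\xi u-\kappa u^2)}=\cosh(2\kappa u)\,e^{-2\kappa^2u^2}\le1.$$
Let $Y_f$ be the offset sum for $f$. By independence, $\mathbb E\,e^{2\kappa Y_f}\le1$. Jensen's inequality gives
$$2\kappa\,\mathbb E\max_fY_f\le\ln\sum_f\mathbb E\,e^{2\kappa Y_f}\le D.$$
Taking all centers equal to $1/2$ shows that $\mathrm{Rad}_n\le D/(2\kappa)+\kappa n/4$ for every $\kappa>0$. Optimizing over $\kappa$ gives $\sqrt{nD/2}$. ∎

*Proof of Lemma 3.3.* Let $\ell_1,\ell_2$ be the losses of the two independent answers. By exp-concavity,
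$$\ell(\hat y,y)\le-\frac1\alpha\ln\frac{e^{-\alpha\ell_1}+e^{-\alpha\ell_2}}2=\frac{\ell_1+\ell_2}2-\frac1\alpha\ln\cosh\frac{\alpha(\ell_1-\ell_2)}2.$$
For $|s|\le1/2$, we have $\ln\cosh s\ge\ln(1+s^2/2)\ge s^2/2-s^4/8\ge2s^2/5$. The subtracted term is therefore at least $\alpha(\ell_1-\ell_2)^2/10$. Its expectation is at least $\alpha v(z)/5$, since $\mathbb E(\ell_1-\ell_2)^2=2v(z)$. ∎

*Proof of Lemma 4.1.* The distribution function of $\pi_k$ is $F_k(n)=(n+1)(n+2)/(k(k+1))$ for $0\le n<k$. Summation by parts gives
$$\overline\Psi_{k-1}-\overline\Psi_k=\sum_{n=0}^{k-2}\big(F_{k-1}(n)-F_k(n)\big)\big(\Psi_n-\Psi_{n+1}\big).$$
For $n\le k-2$,
$$0\le F_{k-1}(n)-F_k(n)=\pi_k(n)\,\frac{n+2}{k-1}\le2\pi_k(n).$$
The claim now follows from (3) and $b\ge0$. ∎
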